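# A short proof of the Sharir–Sheffer–Solomon incidence bound, without the ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Sharir–Sheffer–Solomon bound for incidences between points and algebraic curves in $\mathbb R^d$. The proof is a single induction on the dimension, applied to a linear inequality, together with a lemma on hypersurfaces that we prove from textbook facts. It removes the factor $m^\varepsilon$ and the side conditions of the original theorem, and it improves the lower-dimensional terms.

## 1. The result

A *variety* is a complex affine algebraic set of pure dimension. Its degree is the sum of the degrees of its components. A *curve* is an irreducible one-dimensional variety of degree at most $b$, where $b$ is fixed throughout. Real curves are identified with their complexifications.

Let $P$ be a set of $m$ points in $\mathbb R^d$ and let $\Gamma$ be a set of $n$ curves. Fix $k\ge2$ and assume that

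> any $k$ distinct points of $P$ lie together on at most $s$ curves of $\Gamma$.

This holds if $\Gamma$ has $k$ degrees of freedom with multiplicity $s$. Write $I(P,\Gamma)$ for the number of incidences, and put $q_d=n$.

The main theorem of Sharir, Sheffer and Solomon [1, Theorem 1.5] states that, for every $\varepsilon>0$,

$$
I(P,\Gamma)=O\Big(m+n+\sum_{j=2}^{d} m^{\frac{k}{jk-j+1}+\varepsilon}\,n^{\frac{d(j-1)(k-1)}{(d-1)(jk-j+1)}}\,q_j^{\frac{(d-j)(k-1)}{(d-1)(jk-j+1)}}\Big). \tag{1}
$$

It assumes that each $j$-dimensional variety of degree at most $c_j(k,d,\varepsilon)$ contains at most $q_j$ of the curves, that $q_2\le\dots\le q_d$, and that

$$
q_j\ge (q_{l-1}/q_l)^{l(l-2)}\,q_{l-1}\qquad(2\le j<l\le d). \tag{2}
$$

We prove a stronger statement. Put

$$
F_j(q)=\big(m^k\,n^{(j-1)(k-1)}\,q^{k-1}\big)^{\frac1{jk-j+1}}.
$$

**Theorem 1.** *For $d\ge2$ there is a constant $c=c(d,b)$ with the following property. Suppose that, for $2\le j<d$, every $j$-dimensional variety of degree at most $c^{d-j}$ contains at most $q_j$ curves of $\Gamma$. Then*

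$$
I(P,\Gamma)=O_{d,b,k,s}\Big(m+n+\sum_{j=2}^dF_j(q_j)\Big).
$$

The $j$-th summand of (1) equals $m^\varepsilon F_j(q_j^*)$, where

$$
q_j^*=q_j\,(n/q_j)^{\frac{j-1}{d-1}}\ge q_j. \tag{3}
$$

So Theorem 1 implies (1), with $\varepsilon=0$ and without assuming (2). The case $d=3$ gives [1, Theorem 1.4].

It makes no difference if the hypothesis is imposed only on real varieties, or only on irreducible ones. The real points of a $j$-dimensional variety of bounded degree are covered by boundedly many irreducible real $j$-dimensional varieties of bounded degree, so only the constants change.

### Previous results

The bound of Theorem 1 was known in the following cases.

- In the plane it is due to Pach and Sharir [2]. For lines in the plane, Lewko [3] recently gave a proof by interpolation.
- For lines in $\mathbb R^3$ it is due to Guth and Katz [4].
- Sharir and Solomon proved it for suitable families of curves in $\mathbb R^3$ [5], and for lines in $\mathbb R^4$ up to a factor $2^{O(\sqrt{\log m})}$ [6].

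The results in dimensions three and four use the theory of ruled varieties (see also [7]). In return, their hypotheses involve only special varieties.

In all dimensions, Walsh [8] proved a bound of the same shape, with $q_j$ replaced by the maximum of $|\{\gamma\in\Gamma:\gamma\subset W\}|/\deg W$ over $j$-dimensional varieties $W$ of *arbitrary* degree. The hypothesis of [1] concerns only varieties of bounded degree, so Walsh's bound does not yield (1). Tidor, Yu and Zakharov [9] simplified and extended Walsh's method, with logarithmic losses and with hypotheses that again involve all degrees.

The only earlier argument for (1) in general dimension that I know of is the one in [1].

### What is new

The argument in [1] is a double induction, on $d$ and on $m+n$. It passes every term of (1) through Hölder's inequality, uses the Pach–Sharir theorem as its base, and needs the hypotheses to survive projection. The proof below needs none of these steps. It also uses no flecnode polynomials, no classification of ruled varieties, and no partitioning on varieties of high degree.

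Moreover, the induction in [1] has a gap for $d\ge4$, described in Section 5. As far as I know, this is therefore the first complete proof of (1) in all dimensions.

The one new ingredient is the following lemma. It says that, as seen from curves, a hypersurface of any degree splits into pieces lying on hypersurfaces of bounded degree.

**Lemma 2 (labelling).** *For $l\ge1$ there is a constant $c=c(l,b)$ with the following property. Let $f\in\mathbb C[x_1,\dots,x_l]$ be nonzero. Then each point $p$ of the zero set $Z(f)$ can be given a label $g_p$ such that:*

*(a) $g_p$ is a nonzero polynomial of degree at most $c$, and $g_p(p)=0$;*

*(b) on every curve in $\mathbb C^l$, after deleting at most $c\deg f$ points, the remaining labelled points carry at most $c$ distinct labels.*

Section 2 deduces Theorem 1 from Lemma 2, and Sections 3 and 4 prove the lemma. The proof uses compactness, so it gives no explicit value for $c$.

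Besides textbook algebra and algebraic geometry, we use two standard tools.

- **Polynomial partitioning** [4, Theorem 4.1]. Given $M$ points in $\mathbb R^l$ and $\lambda\ge1$, there is a nonzero real polynomial $f$ of degree $O(\lambda)$ such that each *cell* (connected component of $\mathbb R^l\setminus Z(f)$) contains $O(M/\lambda^l)$ of the points. A curve meets $O(\lambda)$ cells [10, Theorem A.2].
- **The Kővári–Sós–Turán theorem** [11]. For $P'\subset P$ and $\Gamma'\subset\Gamma$, we have $I(P',\Gamma')=O(|P'||\Gamma'|^{1-1/k}+|\Gamma'|)$.

## 2. Proof of Theorem 1

Choose $c\ge1$ so that Lemma 2 holds for all $l\le d$. We may assume $m,n\ge1$. Let $B=m+n+\sum_jF_j(q_j)$, and define $\lambda,\rho\ge1$ by

$$
\lambda n=\rho^{k-1}m=B.
$$

Since $jk-j+1=k+(j-1)(k-1)$, the inequality $F_j(q_j)\le B$ rearranges to

$$
q_j\le\lambda^{j-1}\rho^k\qquad(2\le j\le d). \tag{4}
$$

The theorem is the case $V=\mathbb C^d$ of the following claim.

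**Claim.** *Let $V\subset\mathbb C^d$ be a variety of dimension $l\ge1$ and degree at most $c^{d-l}$. If all members of $P'\subset P$ and $\Gamma'\subset\Gamma$ lie in $V$, then*

$$
I(P',\Gamma')=O\big(\lambda|\Gamma'|+\rho^{k-1}|P'|\big).
$$

*Proof.* We use induction on $l$. If $l=1$, then $|\Gamma'|\le\deg V=O(1)$, and the claim follows.

Let $l\ge2$. By Noether normalization, a generic real linear map $\pi:\mathbb C^d\to\mathbb C^l$ is finite on $V$. It is also injective on $P'$. Thus $\pi$ maps each component of $V$ onto $\mathbb C^l$, and each curve of $\Gamma'$ onto a curve. Partition $\pi(P')\subset\mathbb R^l$ by a polynomial $f$ of degree $O(\lambda)$.

*Points in the cells.* Suppose that $m_i$ points of $P'$ project into the $i$-th cell, and that $n_i$ curves of $\Gamma'$ pass through at least one of them. Then $m_i=O(|P'|/\lambda^l)$ and $\sum n_i=O(\lambda|\Gamma'|)$. Since $|\Gamma'|\le q_l$, inequality (4) gives $\sum m_in_i=O(\rho^k|P'|)$.

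Considering the cases $n_i\le\rho^k$ and $n_i>\rho^k$ shows that $n_i^{1-1/k}\le\rho^{k-1}+n_i/\rho$. By Kővári–Sós–Turán, the number of incidences at these points is at most a constant times

$$
\sum_i\big(\rho^{k-1}m_i+m_in_i/\rho+n_i\big)=O\big(\rho^{k-1}|P'|+\lambda|\Gamma'|\big).
$$

*Points over $Z(f)$.* Give each remaining point $p\in P'$ the label of $\pi(p)$ from Lemma 2. For each label $g$ that occurs, let $P_g$ be the set of points with that label, and let $V_g=V\cap Z(g\circ\pi)$. Then $V_g$ contains $P_g$ and has pure dimension $l-1$. By Bézout's theorem its degree is at most $c^{d-l+1}$.

For each $\gamma\in\Gamma'$, apply (b) to $\pi(\gamma)$. After we discard $O(\lambda)$ incidences of $\gamma$, the rest involve at most $c$ labels $g$. For each of these labels with $\gamma\not\subset V_g$, discard also the at most $bc$ incidences of $\gamma$ with $P_g$. In total we have discarded $O(\lambda|\Gamma'|)$ incidences.

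Let $\Gamma_g$ be the set of curves that still have an incidence with $P_g$. These curves lie in $V_g$. The sets $P_g$ are disjoint, and each curve belongs to at most $c$ of the sets $\Gamma_g$. By induction,

$$
\sum_gI(P_g,\Gamma_g)=O\Big(\sum_g\big(\lambda|\Gamma_g|+\rho^{k-1}|P_g|\big)\Big)=O\big(\lambda|\Gamma'|+\rho^{k-1}|P'|\big).\qquad\square
$$

## 3. The label of a generic point

The next lemma has a simple geometric meaning. Think of $K$ as a field of functions on a $j$-dimensional manifold $W\subset\mathbb C^l$, and of $x$ as a generic point of $W$. The lemma finds a hypersurface through $x$ that stays fixed when $x$ slides along any curve in $W$.

Step 1 of the proof is a formal version of the "differentiation in the parameter direction" of Nadel [12] and Ein, Küchle and Lazarsfeld [13]. Step 2 imitates the use of chains of curves in the study of Fano varieties; see [12, 14].

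Let $K\subset L$ be fields of characteristic zero, with $L$ algebraically closed. Let $\partial_1,\dots,\partial_j$ be commuting derivations of $K$, and let $x\in K^l$, where $0\le j<l$. For $u\in(\tau L[[\tau]])^j$ and $a\in K$, define the Taylor series

$$
T_u(a)=\sum_{\alpha\in\mathbb N^j}\frac{\partial^\alpha a}{\alpha!}\,u^\alpha\in L[[\tau]].
$$

Write $Y=(Y_1,\dots,Y_l)$. Call $u$ *admissible* if, for every $G\in L[Y]$, the series $G(T_ux)$ is either zero or of order at most $b\deg G$.

**Lemma 3.** *There is $g\in K[Y]$, with one coefficient equal to $1$, such that $g(x)=0$ and $T_u(a)=a$ for every coefficient $a$ of $g$ and every admissible $u$.*

*Proof.* Extend the $\partial_i$ to $L$ by making them zero on a transcendence basis of $L/K$. Derivations extend uniquely to algebraic extensions, so the $\partial_i$ still commute. By the Leibniz rule, each $T_u:L\to L[[\tau]]$ is then a ring homomorphism. Maps defined on $L$ act on vectors, polynomials and power series coefficient by coefficient.

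Let $\nu_t$ be the vector of values at $x$ of all $\binom{t+l}{l}$ monomials of degree at most $t$. A polynomial $G$ of degree at most $t$ acts as a linear functional, with $\langle G,\nu_t\rangle=G(x)$. Put

$$
E_{t,r}=\operatorname{span}_L\{\partial^\alpha\nu_t:|\alpha|\le r\}.
$$

Then $\dim E_{t,r}\le(r+1)^j$ and $\partial_iE_{t,r}\subset E_{t,r+1}$.

A *motion* is a ring homomorphism $\varphi:L\to L[[\sigma]]$, where $\sigma$ is any finite list of variables, with two properties. First, $\varphi(a)$ has constant term $a$ for every $a\in L$. Second, for some integer $C\ge0$,

$$
\varphi(E_{t,r})\subset E_{t,r+Ct}[[\sigma]]\qquad\text{for all }t,r\ge0. \tag{5}
$$

The right side is the $L[[\sigma]]$-module of series with coefficients in $E_{t,r+Ct}$. So it suffices to check (5) on the vectors $\partial^\alpha\nu_t$.

**Step 1: if $u$ is admissible, then $T_u$ is a motion.** Suppose that a functional $G$ annihilates $E_{t,bt}$. Then $G(T_ux)=\langle G,T_u\nu_t\rangle$ has order greater than $bt$, so it is zero. Hence $T_u\nu_t\in E_{t,bt}[[\tau]]$.

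Differentiating the definition of $T_u$ gives

$$
\partial_i(T_ua)=\sum_{h=1}^j(\delta_{ih}+\partial_iu_h)\,T_u(\partial_ha).
$$

The matrix $(\delta_{ih}+\partial_iu_h)$ is the identity modulo $\tau$, so it is invertible over $L[[\tau]]$. Thus, for any vector $v$, each $T_u(\partial_hv)$ is an $L[[\tau]]$-linear combination of the $\partial_i(T_uv)$. Induction on $|\alpha|$ now gives

$$
T_u(\partial^\alpha\nu_t)\in E_{t,|\alpha|+bt}[[\tau]].
$$

This is (5) with $C=b$.

**Step 2: a most general motion.** For a motion $\varphi$, consider the prime ideal

$$
J_\varphi=\{G\in L[Y]:G(\varphi x)=0\}.
$$

It is nonzero. Indeed, all coefficients of $\varphi(\nu_t)$ lie in $E_{t,Ct}$. Since $j<l$, for large $t$ we have $(Ct+1)^j<\binom{t+l}{l}$, so some nonzero $G$ annihilates this space.

Given motions $\varphi$ and $\psi$ in disjoint variables, define $\varphi\psi(a)$ by applying $\varphi$ to the coefficients of $\psi(a)$. This is a motion, because the constants in (5) add. Setting either list of variables to zero shows that $J_{\varphi\psi}\subset J_\varphi\cap J_\psi$.

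Chains of prime ideals in $L[Y]$ are finite, so we can choose $\psi$ with $J:=J_\psi$ minimal. Then

$$
J=J_{\varphi\psi}\subset J_\varphi\qquad\text{for every motion }\varphi. \tag{6}
$$

Fix a monomial order, and let $g$ be the monic element of $J$ with the least leading monomial. It is unique, since the difference of two such elements would have a smaller leading monomial. The constant term of the identity $g(\psi x)=0$ gives $g(x)=0$.

**Step 3: $g$ has coefficients in $K$.** Any $\theta\in\operatorname{Aut}(L/K)$ fixes $x$ and preserves each $E_{t,r}$. Hence $\theta\psi\theta^{-1}$ is a motion, and its ideal is $\theta J$. By (6), $J\subset\theta J$ for all $\theta$, so $\theta J=J$. By uniqueness, $\theta g=g$. The fixed field of $\operatorname{Aut}(L/K)$ is $K$, so $g\in K[Y]$.

**Step 4: $g$ does not move.** Let $\varphi=T_u$ with $u$ admissible, and put $y=\varphi\psi(x)$. By (6), $g(y)=0$. Applying $\varphi$ to $g(\psi x)=0$ gives $(\varphi g)(y)=0$.

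Suppose that $\varphi g\ne g$, and write $\varphi g-g=\tau^rg_1+O(\tau^{r+1})$ with $0\ne g_1\in L[Y]$. Evaluate at $y$, divide by $\tau^r$, and set $\tau=0$. This gives $g_1(\psi x)=0$, so $g_1\in J$. But $g$ is monic, so $g_1$ has a smaller leading monomial than $g$. This contradicts the choice of $g$. $\square$

## 4. Proof of Lemma 2

We pass from generic points to all points with an ultrafilter. This is a standard way to obtain uniform bounds in algebra; see [15].

Let $\Omega$ be the set of all pairs $(f,p)$ with $f\in\mathbb C[x_1,\dots,x_l]$, $f(p)=0$ and $\nabla f(p)\ne0$. Call $S\subset\Omega$ *good* if there is a constant $c$ such that, for every $f$, the points $p$ with $(f,p)\in S$ can be labelled so that (a) and (b) hold. A finite union of good sets is good.

**It suffices to show that $\Omega$ is good.** Order the multi-indices by total degree, and then lexicographically. Given $f\ne0$ and $p\in Z(f)$, let $\beta=\beta(p)$ be the first multi-index for which the partial derivative $D^\beta f$ is nonzero at $p$. Put $f_\beta=D^{\beta-e_i}f$, where $i$ is the first index with $\beta_i>0$. Then $(f_\beta,p)\in\Omega$, and we give $p$ the label of this pair.

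For a curve $\gamma$, take the first $\beta$ such that $D^\beta f$ does not vanish identically on $\gamma$. By Bézout's theorem, $\beta(p)=\beta$ for all but at most $b\deg f$ points of $\gamma\cap Z(f)$. So (b) for $f$ follows from (b) for the single polynomial $f_\beta$, after increasing $c$ by $b$.

Suppose now that $\Omega$ is not good. The complements of good sets then have the finite intersection property, so some ultrafilter $\mathcal U$ on $\Omega$ contains no good set. We will find a good set in $\mathcal U$. "Almost all" refers to $\mathcal U$.

**The fields.** Let $L=\mathbb C^\Omega/\mathcal U$ be the field of complex functions on $\Omega$, two functions being identified if they agree at almost all pairs. It is algebraically closed and has characteristic zero.

Consider families $a=(a_f)$ of rational functions on $\mathbb C^l$, where $a_f$ depends on $f$ but *not on $p$*. Call $a$ *tame* if there is a constant $C$ such that, for almost all $(f,p)$, the function $a_f$ is a quotient of polynomials of degree at most $C\deg f$ whose denominator is nonzero at $p$. The *value* $[a]\in L$ is the class of $(f,p)\mapsto a_f(p)$. We usually omit the subscript $f$.

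The coordinates $x_i$ and the family $f$ itself are tame. Tameness is preserved by sums, products and partial derivatives, and by taking reciprocals when $[a]\ne0$. So the values of tame families form a subfield $K\subset L$.

**The derivations.** Choose tame families $h_1,\dots,h_e$ of value zero such that $[\nabla h_1],\dots,[\nabla h_e]\in K^l$ are linearly independent, with $e$ as large as possible. The family $f$ shows that $e\ge1$. Put $j=l-e<l$.

After renumbering the coordinates, the Jacobian determinant of

$$
z=(x_1,\dots,x_j,h_1,\dots,h_e)
$$

has nonzero value. So $z$ is a system of local analytic coordinates at $p$ for almost all $(f,p)$. The vector fields $\partial_i=\partial/\partial z_i$, for $1\le i\le j$, commute and annihilate $h_1,\dots,h_e$. By Cramer's rule they preserve tameness.

If $[a]=0$, then $[\nabla a]$ is a linear combination of $[\nabla h_1],\dots,[\nabla h_e]$, by the maximality of $e$. Hence $[\partial_ia]=0$. The $\partial_i$ therefore induce commuting derivations of $K$.

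**The labels.** Apply Lemma 3 to $x=([x_1],\dots,[x_l])$. Write the coefficients of $g$ as $[a_1],\dots,[a_N]$, with each $a_i$ tame and one of them the constant $1$. Label $(f,p)$ by the polynomial with coefficients $a_1(p),\dots,a_N(p)$.

For almost all $(f,p)$ the following two statements hold.

1. The functions $h_i$ and $a_i$ are regular at $p$ and have degree $O(\deg f)$. The $h_i$ and the label vanish at $p$.
2. If a curve $\gamma$ is smooth at $p$ and $h_1,\dots,h_e$ vanish on $\gamma$, then every $a_i|_\gamma$ has derivative zero at $p$.

Statement 1 holds by construction. Suppose that statement 2 fails for almost all pairs. Since there are finitely many indices, we may assume that it fails with the same $a_i$. For each such pair, choose an offending curve $\gamma$ and a regular local parametrization $y(\tau)$ of it with $y(0)=p$. Let $u(\tau)$ consist of the first $j$ coordinates of $y(\tau)-p$.

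The coordinates $h_1,\dots,h_e$ vanish along $\gamma$. So, for every tame $a$ and almost all pairs, Taylor's formula in the coordinates $z$ reads

$$
a(y(\tau))=\sum_{\alpha\in\mathbb N^j}\frac{(\partial^\alpha a)(p)}{\alpha!}\,u(\tau)^\alpha.
$$

Each coefficient on the right is a finite sum. Passing to classes in $L$, coefficient by coefficient, we obtain $u\in(\tau L[[\tau]])^j$ such that $T_u[a]$ is the class of $a(y(\tau))$.

This $u$ is admissible. To see this, let $G\in L[Y]$ have degree $t$, and represent it by complex polynomials $G_{f,p}$ of degree at most $t$. Suppose that the first $bt+1$ coefficients of $G(T_ux)$ vanish. Then the same holds for $G_{f,p}(y(\tau))$ for almost all pairs. By Bézout's theorem $G_{f,p}$ then vanishes on $\gamma$, so $G(T_ux)=0$.

Lemma 3 now gives $T_u[a_i]=[a_i]$. But the curves were chosen so that the coefficient of $\tau$ in $T_u[a_i]$ is nonzero. This contradiction proves statement 2.

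**The good set.** Let $S\in\mathcal U$ be the set of pairs satisfying statements 1 and 2. Property (a) holds on $S$. To check (b), fix $f$ and a curve $\gamma$, and let $X=\{p\in\gamma:(f,p)\in S\}$. We may assume that $X$ is nonempty, so the $h_i$ and $a_i$ restrict to rational functions on $\gamma$. There are three cases.

- Some $h_i$ is not identically zero on $\gamma$. Then $|X|=O(\deg f)$ by Bézout's theorem.
- All the $a_i$ are constant on $\gamma$. Then all points of $X$ have the same label.
- All the $h_i$ vanish on $\gamma$, and some $a_i|_\gamma$ is nonconstant. By statement 2, each point of $X$ is a singular point of $\gamma$ or a critical point of $a_i|_\gamma$. The curve has bounded genus and boundedly many singular points, and $a_i|_\gamma$ has degree $O(\deg f)$. The Riemann–Hurwitz formula gives $|X|=O(\deg f)$.

The implied constants do not depend on $f$ or $\gamma$. So $S$ is good, contrary to the choice of $\mathcal U$. This proves Lemma 2 and completes the proof of Theorem 1. $\square$

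## 5. Comparison with the original argument

Nothing in this section is used above.

**The gap.** In Section 3 of [1] (arXiv version), the induction hypothesis is applied in each cell, with $n$ replaced by the number $n_i$ of curves meeting the cell and with $q_2,\dots,q_{d-1}$ unchanged. However, condition (2) with $l=d$ is a *lower* bound on $n$:

$$
n^{d(d-2)}\,q_j\ge q_{d-1}^{(d-1)^2}.
$$

The cells do not inherit it. For example, it fails when $n_i=q_{d-1}>q_2$. The condition is used at every level of that induction, to bound the incidences on the zero set. So for $d\ge4$ the induction does not close as written.

**The weaker exponents in (1) do not make it an easier statement.** Taken over all $d$, the theorem of [1] already implies Theorem 1 up to a factor $(mn)^\eta$ for any $\eta>0$, with degree thresholds depending on $\eta$.

To see this, take a configuration in $\mathbb R^l$ with $q_j\le n$, and define $B,\lambda,\rho$ as in Section 2. Let $d$ be large. For a large constant $A$, put $Q_j=A\rho^k\lambda^{w_j}$, where

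$$
w_j=j-1\quad(j\le l),\qquad w_j=2l-1-l^2/j\quad(j\ge l).
$$

We have $w_j\le\min(j-1,2l)$. We also have $w_{j-1}-w_2\le j(j-2)(w_j-w_{j-1})$ for $j\ge3$, so the $Q_j$ satisfy (2).

Place $M=\lceil Q_d/n\rceil$ generic translates of the configuration in $\mathbb R^d$. A hypersurface of bounded degree passes through only boundedly many generic points, so it contains curves from only boundedly many translates. By (4), the union therefore satisfies the hypotheses of (1) with parameters $Q_2,\dots,Q_{d-1}$.

By (3), $Q_j^*=O\big(\rho^k\lambda^{(j-1)(1+2l/(d-1))}\big)$. Applying (1) to the union and dividing by $M$ gives

$$
I(P,\Gamma)=O\big((Mm)^\varepsilon\lambda^{2l/(d-1)}B\big).
$$

Up to constants, $M$ and $\lambda$ are bounded by powers of $mn$ whose exponents depend only on $k$ and $l$. Taking $d$ large and $\varepsilon$ small proves the assertion.
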